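\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\lam}{\lambda}
\newcommand{\fs}{\overline{f}}
\newcommand{\gs}{\overline{g}}
\newcommand{\us}{\overline{u}}
\newcommand{\ps}{\overline{p}}
\newcommand{\Ws}{\overline{W}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title[Homogenization of porous-medium type equations]{Almost sure homogenization and optimal convergence rates for porous-medium type equations in random media}
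\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\p_t u^\ep=\Delta f(T(\frac x\ep)\om,u^\ep)$ in $\R^N$, where $f$ is stationary ergodic, and continuous and nondecreasing in $u$. Assuming only that the inverse of $f$ is integrable in $\om$, we prove almost sure homogenization for all weakly convergent initial data with bounded pressure, well-prepared or not. The pressures converge strongly, uniformly on compact intervals of positive times. We then prove an error estimate for uniformly locally bounded and Lipschitz nonlinearities, with no ellipticity assumption. For a finite range of dependence and sufficiently regular averaged data, the error in $H^{-1}$ is of order $\ep^{1/2}$ if $N=1$, $\ep|\log\ep|^{1/2}$ if $N=2$, and $\ep$ if $N\ge3$. These rates are optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the limit $\ep\to0$ in the Cauchy problem
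\begin{equation}\label{uepeq}
\begin{cases}
\p_t u^\ep=\Delta f\left(T\left(\frac x\ep\right)\om,u^\ep\right)&\text{in }\R^+\times\R^N,\\
u^\ep(0,\cdot)=u_0^\ep&\text{on }\R^N.
\end{cases}
\end{equation}
Here $\{T(y):y\in\R^N\}$ is an ergodic dynamical system on a probability space $(\Om,\mathcal F,\mu)$, and $f(\om,\cdot)$ is continuous and nondecreasing. We call $p^\ep:=f(T(\frac x\ep)\om,u^\ep)$ the pressure. Typical examples are
\begin{equation}\label{modelf}
f(\om,u)=a(\om)|u|^{m(\om)-1}u+b(\om),\qquad a>0,\quad m>0,
\end{equation}
in which slow and fast diffusion may coexist, and the Stefan problem with random latent heat and melting temperature, in which $f(\om,\cdot)$ is constant on an interval.

For coefficients in an ergodic algebra, the problem was studied by Ambrosio, Frid and Silva \cite{afs} and by Frid and Silva \cite{fs}. On unbounded domains, \cite{fs} requires well-prepared data, that is, an initial pressure which does not oscillate. General data are treated there on bounded domains and for regular algebras. For Stefan problems see \cite{da,fsv,km}.

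Patrizi \cite{pa} removed the compactness of $\Om$ which underlies \cite{afs,fs}. Her theorem gives convergence to the two-scale ansatz in $L^1(\Om;L^1_{loc})$. It assumes that the data are well-prepared and integrable, that $L^2(\Om)$ is separable, and that $f$ is strictly increasing, continuous in space, and locally bounded and locally Lipschitz in $u$, uniformly in $\om$.

Less is known about the speed of convergence. Tadmor and Tassa \cite{tt} obtained a sharp rate in $W^{-1,\infty}$ for convection-diffusion equations in which the data and the source oscillate. Andres, Croydon and Kumagai \cite{ack} proved algebraic rates for the one-dimensional Bouchaud trap model, a discrete linear relative of \eqref{uepeq}. We are not aware of an error estimate for \eqref{uepeq} with a random degenerate nonlinearity.

We have two goals. The first is to remove the restrictions in \cite{pa}. Theorem \ref{mainthm} holds almost surely and for ill-prepared data which need not decay. It assumes only the integrability which is needed to write down the effective nonlinearity. The second goal is the optimal rate. Theorem \ref{ratethm} is an error estimate for every medium and datum allowed in \cite{pa}, and for Stefan problems, in terms of a mixing coefficient. Theorem \ref{sharpthm} shows that the rates obtained for a finite range of dependence cannot be improved.

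Instead of the kinetic formulation used in \cite{pa}, we work with the time integral $W^\ep=\int_0^tp^\ep\,ds$. This transformation is classical for free boundary problems. It is used in \cite{km}, and a closely related one is used in \cite{fs}. The usual $H^{-1}$ estimate, combined with the Cauchy--Schwarz inequality, loses half of the exponent. We avoid the loss by reading the error term as a covariance between the medium at a point and $W^\ep$ at the same point. To bound it, we show by the maximum principle that $W^\ep$ is insensitive to local changes of the medium, however degenerate the equation. Sensitivity estimates are a standard tool in the uniformly elliptic theory, see \cite{go,al}.

\subsection{Organization of the paper}
Section \ref{mainsec} contains the ansatz and the statements. Section \ref{prelimsec} gathers tools from ergodic theory and from the linear theory. In Section \ref{intsec} we prove well-posedness and stability for the equation in a fixed measurable medium. Theorem \ref{mainthm} is proved in Section \ref{proofmain}, Theorem \ref{ratethm} in Section \ref{proofrate}, and Theorem \ref{sharpthm} in Section \ref{proofsharp}.

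\section{Main results}\label{mainsec}

We write $\E$ for the integral over $\Om$ and $B_R$ for the ball of radius $R$ centered at $0$. The symbol $\wto$ denotes weak convergence in $L^1_{loc}$, tested against bounded functions with compact support. A time horizon $t_*>0$ is fixed throughout.

\subsection{The ansatz}\label{ansatzsec}
The definitions in this subsection make sense under (H1) and (H2) below. For $k\in\R$ let
$$[g^-(\om,k),g^+(\om,k)]:=\{u:f(\om,u)=k\},\qquad \gs^\pm(k):=\E\, g^\pm(\cdot,k).$$
Functions with constant pressure are stationary solutions. One therefore expects $p^\ep$ to be almost constant at the scale $\ep$, and the local average of $u^\ep$ to lie between $\gs^-(p^\ep)$ and $\gs^+(p^\ep)$.

The functions $\gs^\pm$ are strictly increasing and tend to $\pm\infty$ at $\pm\infty$. They are the right and left continuous versions of the same function. Hence there is a unique continuous nondecreasing $\fs:\R\to\R$ such that
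$$\{v:\fs(v)=k\}=[\gs^-(k),\gs^+(k)]\quad\text{for all }k\in\R.$$
The homogenized problem is
\begin{equation}\label{ubareq}
\p_t\us=\Delta\fs(\us)\quad\text{in }\R^+\times\R^N,\qquad \us(0,\cdot)=\us_0,
\end{equation}
and we set $\ps:=\fs(\us)$.

Let $J:=\{k:\gs^-(k)<\gs^+(k)\}$. This set is countable, and it is empty if $f(\om,\cdot)$ is strictly increasing. Given $v\in\R$, put $k=\fs(v)$ and write $v=(1-\theta)\gs^-(k)+\theta\gs^+(k)$, with $\theta=1$ if $k\notin J$. Define
$$\Theta(\om,v):=(1-\theta)g^-(\om,k)+\theta g^+(\om,k).$$
Since $\Theta$ is nondecreasing in $v$, we have
\begin{equation}\label{theta}
f(\om,\Theta(\om,v))=\fs(v),\qquad \E\,\Theta(\cdot,v)=v,\qquad \E|\Theta(\cdot,v)-\Theta(\cdot,v')|=|v-v'|.
\end{equation}
The ansatz for $u^\ep$ is
$$U^\ep(t,x,\om):=\Theta\left(T\left(\tfrac x\ep\right)\om,\us(t,x)\right).$$
For strictly increasing $f$ this is the ansatz of \cite{afs,fs,pa}.

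The difference $U^\ep-\us$ is a centered random field oscillating at the scale $\ep$. If the correlations have finite range, its squared $H^{-1}$ norm is typically of order $\gamma(\ep)$, where for $0<R\le1$
$$\gamma(R):=\begin{cases}R&\text{if }N=1,\\ R^2(1+|\log R|)&\text{if }N=2,\\ R^2&\text{if }N\ge3.\end{cases}$$
This is the rate we aim for.

\subsection{Assumptions and main results}
We assume that $f:\Om\times\R\to\R$ is measurable and that:
\begin{itemize}
\item[(H1)] $f(\om,\cdot)$ is continuous, nondecreasing and onto $\R$ for every $\om$;
\item[(H2)] $g^\pm(\cdot,k)\in L^1(\Om)$ for every $k\in\R$.
\end{itemize}
We abbreviate $f_\ep(x,u):=f(T(\frac x\ep)\om,u)$ and $g_\ep^\pm(x,k):=g^\pm(T(\frac x\ep)\om,k)$, and often omit $x$. Solutions are distributional solutions with bounded pressure, see Definition \ref{soldef}.

\begin{thm}\label{mainthm}
Assume (H1) and (H2). There is a set $\Om_0$ of full measure with the following property. Let $\om\in\Om_0$ and let $u_0^\ep$ be any family such that
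$$\sup_\ep\|f_\ep(u_0^\ep)\|_{L^\infty(\R^N)}<\infty,\qquad u_0^\ep\wto\us_0.$$
Then \eqref{uepeq} and \eqref{ubareq} have unique solutions. For all $R>0$ and $0<\tau<t_*$, as $\ep\to0$:
\begin{itemize}
\item[(i)] $u^\ep(t)\wto\us(t)$, uniformly for $t\in[0,t_*]$;
\item[(ii)] $\sup_{t\in[\tau,t_*]}\|p^\ep(t)-\ps(t)\|_{L^1(B_R)}\to0$;
\item[(iii)] for every $t>0$, the distance of $u^\ep(t)$ from $[g_\ep^-(\ps(t)),g_\ep^+(\ps(t))]$ tends to $0$ in $L^1(B_R)$;
\item[(iv)] if $J=\emptyset$, then $\sup_{t\in[\tau,t_*]}\|u^\ep(t)-U^\ep(t)\|_{L^1(B_R)}\to0$.
\end{itemize}
Statements (ii) and (iv) hold with $\tau=0$ for all $R$ if and only if $f_\ep(u^\ep_0)\to\fs(\us_0)$ in $L^1_{loc}$.
\end{thm}

\begin{rem}\rm
By Lemma \ref{staticlem}(a), the data $u_0^\ep=g^+_\ep(\varphi(x))$ are admissible for every $\varphi\in L^\infty(\R^N)$. Under the assumptions of \cite{pa} all the functions involved are uniformly bounded, so the main theorem of \cite{pa} follows by dominated convergence.

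Data $u_0(x,T(\frac x\ep)\om)$ with bounded pressure and with $u_0$ continuous in $x$ are also admissible for a.e.\ $\om$, with $\us_0=\E\,u_0$. To see this, freeze $x$ on small cubes and apply Theorem \ref{birkhoff} to the frozen functions and to the modulus of continuity of $u_0(\cdot,\om)$ on a ball.
\end{rem}

\begin{rem}\rm
The condition $J=\emptyset$ is necessary in (iv). Let $k\in J$, and let $u_0^\ep$ equal $g_\ep^+(k)$ and $g_\ep^-(k)$ on the two colors of a checkerboard. If the mesh tends to $0$ fast enough, then $u^\ep_0\wto\frac12(\gs^+(k)+\gs^-(k))$. The solution is stationary, and $|u^\ep-U^\ep|\wto\frac12(\gs^+(k)-\gs^-(k))>0$.
\end{rem}

For the error estimate we add two assumptions. Both are implied by those of \cite{pa}.
\begin{itemize}
\item[(H3)] For every $M>0$ there are $K,L>0$ such that, for all $\om$, the interval $[g^-(\om,-M),g^+(\om,M)]$ is contained in $[-K,K]$ and $f(\om,\cdot)$ is $L$-Lipschitz on it.
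\item[(H4)] $u_0^\ep=u_0(x,T(\frac x\ep)\om)$ with $u_0$ measurable, $|f(\om,u_0(x,\om))|\le M$, and
$$A:=\int_{\R^N}\E|u_0(x,\cdot)-\Theta(\cdot,v_*)|\,dx<\infty\quad\text{for some }v_*\in\R.$$
\end{itemize}
In this case $\us_0:=\E\,u_0$. The data need not be well-prepared.

Let $\G\subset\mathcal F$ be a $\sigma$-algebra such that $f$ and $u_0$ are jointly measurable with respect to $\G$ and the Borel sets. Let $\G_r$ be the completed $\sigma$-algebra generated by $T(y)^{-1}\G$, $|y|\ge r$. The dependence between the medium at one point and the medium at distance $r$ is measured by
$$\phi(r):=\sup\{|\mu(E'|E)-\mu(E')|:E\in\G,\ \mu(E)>0,\ E'\in\G_r\}.$$
For $0<\ep\le1$ set
$$\rho(\ep):=\gamma(\ep)+\sum_{j\ge0,\ 2^j\ep\le1}\phi(2^j)\,\gamma(2^j\ep).$$
For a finite range of dependence, $\phi$ vanishes for large $r$ and $\rho(\ep)\le C\gamma(\ep)$. The same bound holds if $\phi(r)\le Cr^{-\beta}$ with $\beta>\min(N,2)$. If $\beta<\min(N,2)$, one has $\rho(\ep)\le C\ep^\beta$.

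Finally, let $W^\ep:=\int_0^tp^\ep\,ds$, $\Ws:=\int_0^t\ps\,ds$, and
\begin{align*}
\mathcal E(\ep)&:=\sup_{t\le t_*}\E\|\nabla(W^\ep-\Ws)(t)\|_{L^2(\R^N)}^2+\E\int_0^{t_*}\!\!\int_{\R^N}(u^\ep-U^\ep)(p^\ep-\ps)\,dx\,dt,\\
\Lambda(h)&:=\sup_{0<\sigma\le h}\int_0^{t_*}\|\us(t+\sigma)-\us(t)\|_{L^1(\R^N)}\,dt.
\end{align*}
The first term of $\mathcal E$ is the error in the cumulated flux. The second has a nonnegative integrand, by \eqref{theta}.

\begin{thm}\label{ratethm}
Assume (H1), (H3) and (H4). There is $C=C(N,M,K,L,t_*)$ such that, for $0<\ep\le1$,
\begin{equation}\label{rate}
\mathcal E(\ep)\le C\big(A\rho(\ep)+\Lambda(\rho(\ep))\big).
\end{equation}
Moreover $\Lambda(h)\to0$ as $h\to0$, and:
\begin{itemize}
\item[(a)] if $\Delta\fs(\us_0)$ is a finite measure, then $\Lambda(h)\le t_*h\,|\Delta\fs(\us_0)|(\R^N)$;
\item[(b)] if $\fs(v)=c|v|^{m-1}v$ with $m>1$ and $v_*=0$, then $\Lambda(h)\le C(m,t_*)Ah(1+|\log h|)$, with no regularity assumption on the data.
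\end{itemize}
\end{thm}

\begin{cor}\label{ratecor}
Under the same assumptions, let $\mathcal R:=\rho(\ep)+\Lambda(\rho(\ep))$. For every $R>0$ there is $C$, independent of $\ep$, such that
\begin{equation}\label{rate2}
\sup_{t\le t_*}\E\|u^\ep(t)-\us(t)\|^2_{H^{-1}(B_R)}+\E\|p^\ep-\ps\|^2_{L^2((0,t_*)\times\R^N)}\le C\mathcal R.
\end{equation}
If $\gs^+$ is locally $\alpha$-H\"older continuous, then also
\begin{equation}\label{rate3}
\E\|u^\ep-U^\ep\|_{L^1((0,t_*)\times B_R)}\le C\mathcal R^{\alpha/(1+\alpha)}.
\end{equation}
\end{cor}

For a finite range of dependence, in case (a), we thus have $\mathcal E(\ep)+\mathcal R\le C\gamma(\ep)$. Case (a) includes the data of \cite{pa} with $\varphi\in C_c^2(\R^N)$. For \eqref{modelf} with $a,1/a,b,m$ bounded and $m\ge1$, one can take $\alpha=1/\sup m$ in \eqref{rate3}.

\begin{thm}\label{sharpthm}
Let $N\ge1$. In each of the following cases there is an example with $\phi(r)=0$ for $r>\sqrt N$, satisfying (H1)--(H4) and the assumption in (a), and a constant $c>0$ such that the stated bounds hold for all small $\ep$.
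\begin{itemize}
\item[(i)] For any $m>1$, with $f=a(\om)|u|^{m-1}u$ and well-prepared data, both
$$\int_{t_*/2}^{t_*}\E\|\nabla(W^\ep-\Ws)\|_{L^2(\R^N)}^2\,dt\quad\text{and}\quad\int_{t_*/2}^{t_*}\E\|u^\ep-\us\|_{H^{-1}(B_1)}^2\,dt$$
are at least $c\gamma(\ep)$.
\item[(ii)] With $f=u$ and ill-prepared data, $\E\|p^\ep-\ps\|^2_{L^2((0,t_*)\times\R^N)}\ge c\gamma(\ep)$.
\end{itemize}
\end{thm}

We do not claim that the exponent in \eqref{rate3} is optimal, nor that the term $\Lambda(\rho(\ep))$ is optimal for rough data.

\section{Preliminary results}\label{prelimsec}

\subsection{Ergodic theory}
As usual, the maps $T(y)$ form a group and preserve $\mu$, and $(y,\om)\mapsto T(y)\om$ is measurable. Ergodicity means that invariant functions are a.e.\ constant. We use the ergodic theorem in the following form.

\begin{thm}[{\cite[Section 7.1]{jko}}]\label{birkhoff}
If $F\in L^1(\Om)$, then for a.e.\ $\om$ the function $F(T(\cdot)\om)$ is locally integrable and $F(T(\frac x\ep)\om)\wto\E F$ as $\ep\to0$.
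\end{thm}

We also use Ibragimov's inequality \cite[Section 1.2.2]{do}. If $X$ is $\G$-measurable with $\E X=0$ and $Y$ is $\G_r$-measurable, then
\begin{equation}\label{ibragimov}
|\E[XY]|\le2\phi(r)\|X\|_{L^1(\Om)}\|Y\|_{L^\infty(\Om)}.
\end{equation}

\subsection{Oscillating stationary states}
By (H1), $u\le g^+(\om,k)$ if and only if $f(\om,u)\le k$, and $u\ge g^-(\om,k)$ if and only if $f(\om,u)\ge k$. For an integer $M\ge1$ and a rational $\delta\in(0,1]$ define
$$\kappa_{M,\delta}(\om):=\min_{j\in\mathbb Z,\ |j\delta|\le M}\big[g^+(\om,(j+1)\delta)-g^+(\om,j\delta)\big]>0.$$
If $f(\om,u)$ and $f(\om,u')$ belong to $[-M,M]$, then
\begin{equation}\label{gap}
|f(\om,u)-f(\om,u')|\ge2\delta\quad\Longrightarrow\quad|u-u'|\ge\kappa_{M,\delta}(\om).
\end{equation}
Indeed, if $u'<u$, take the least $j$ with $j\delta\ge f(\om,u')$. Then $u'\le g^+(\om,j\delta)$ and $u>g^+(\om,(j+1)\delta)$.

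Let $D:=\Q\cup J$. We define $\Om_0$ as the set on which Theorem \ref{birkhoff} holds for the countably many functions $g^\pm(\cdot,k)$, $k\in D$, and $\one_{\{\kappa_{M,\delta}<\theta\}}$, $\theta\in\Q$. Along any sequence $\ep\to0$, functions with pressure in $[-M,M]$ lie between two weakly convergent sequences. They are therefore locally equi-integrable, by the Dunford--Pettis theorem.

\begin{lem}\label{staticlem}
Let $\om\in\Om_0$ and $\pi\in L^\infty(\R^N)$, and let $\ep\to0$ along a sequence. Let $w_\ep$ be functions such that $f_\ep(w_\ep)$ is uniformly bounded and converges to $\pi$ locally in measure. Then:
\begin{itemize}
\item[(a)] $g_\ep^\pm(\pi)\wto\gs^\pm(\pi)$;
\item[(b)] $(w_\ep-g_\ep^+(\pi))_+\to0$ and $(g_\ep^-(\pi)-w_\ep)_+\to0$ in $L^1_{loc}$;
\item[(c)] if $w_\ep\wto w$ and $\fs(w)=\pi$, then $(w_\ep-g_\ep^+(k))_+\wto(w-\gs^+(k))_+$ for every $k\in D$.
\end{itemize}
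\end{lem}

\begin{proof}
Fix $R,\sigma>0$. Since $D$ is dense and contains $J$, there are points $k_0<\dots<k_I$ of $D$ with $k_0<-\|\pi\|_\infty$, $k_I>\|\pi\|_\infty$ and $\gs^-(k_{i+1})-\gs^+(k_i)\le\sigma$. On $E_i:=B_R\cap\{k_i\le\pi<k_{i+1}\}$ we have
$$g_\ep^+(k_i)\le g_\ep^+(\pi)\le g_\ep^-(k_{i+1}).$$
The weak limits of the outer terms enclose $\gs^+(\pi)$ and differ by at most $\sigma$. This gives (a) for the sign $+$.

Outside a subset of $E_i$ whose measure tends to $0$, we have $f_\ep(w_\ep)<k_{i+1}$ and so $w_\ep\le g_\ep^-(k_{i+1})$. By equi-integrability,
$$\limsup\int_{E_i}(w_\ep-g_\ep^+(\pi))_+\le\sigma|E_i|.$$
This gives the first half of (b). The statements for the sign $-$ are proved in the same way with the sets $\{k_i<\pi\le k_{i+1}\}$.

By (b), the positive part of $w_\ep-g_\ep^+(k)$ tends to $0$ in $L^1_{loc}$ on $\{\pi\le k\}=\{w\le\gs^+(k)\}$. Its negative part tends to $0$ on the complement. This proves (c).
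\end{proof}

\subsection{Two facts from the linear theory}
Let $G$ be the fundamental solution of $1-\Delta$ in $\R^N$. It is positive and radially decreasing, $\int G=1$, and
\begin{equation}\label{bessel}
c_N\gamma(R)\le\int_{B_R}G\le C_N\gamma(R)\quad\text{for }0<R\le1.
\end{equation}
Note that $\gamma$ is increasing and that $\gamma(2R)\le4\gamma(R)$.

We also need the Krylov--Tso maximum principle \cite[Theorem 7.1]{li}. Let $Y$ be continuous on a closed bounded cylinder, with $\p_tY,D^2Y\in L^{N+1}_{loc}$ in the interior. Suppose that $\p_tY\le a\Delta Y$ a.e., where $a$ is measurable and lies between two positive constants. If $Y\le0$ on the parabolic boundary, then $Y\le0$.

\section{The integrated formulation}\label{intsec}

In this section the medium is fixed, and we consider
\begin{equation}\label{deteq}
\p_tu=\Delta f(x,u)\quad\text{in }\R^+\times\R^N,\qquad u(0,\cdot)=u_0.
\end{equation}
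We define $g^\pm(x,k)$ and $\kappa_{M,\delta}(x)$ as before, and use the following assumptions.
\begin{itemize}
\item[(f1)] $f$ is measurable in $x$, and continuous, nondecreasing and onto in $u$. Moreover $g^\pm(\cdot,k)\in L^1_{loc}$ for all $k$.
\item[(f2)] For all $M,\delta$, we have $\displaystyle\lim_{\theta\to0}\limsup_{R\to\infty}\frac{|B_R\cap\{\kappa_{M,\delta}<\theta\}|}{|B_R|}=0$.
\end{itemize}
Both hold for $\fs$, and for $f_\ep$ when $\om\in\Om_0$.

\begin{de}\label{soldef}
A solution of \eqref{deteq} is a weakly continuous map $u:[0,\infty)\to L^1_{loc}(\R^N)$ such that $p:=f(x,u)$ is bounded and, for every $t\ge0$,
$$u(t)=u_0+\Delta W(t)\quad\text{in }\mathcal D'(\R^N),\qquad W(t):=\int_0^tp(s)\,ds.$$
Solutions in a ball are defined in the same way, with no boundary condition.
\end{de}

The weak solutions considered in \cite{pa} are solutions in this sense.

\subsection{Kato's inequality and contraction}
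The next proof is a variant of the classical duality method for the filtration equation, see \cite{va}.

\begin{lem}\label{katolem}
Let $e:[0,\infty)\to L^1_{loc}$ be weakly continuous and dominated by a locally integrable function of $x$. Let $q$ be bounded and let $\nu$ be a signed Radon measure on $\R^N$. Assume that
$$e(t)=e(0)+\Delta\int_0^tq\,ds+t\nu\quad\text{for all }t\ge0,$$
that $eq\ge0$ a.e., and that $q=0$ a.e.\ on $\{e=0\}$. Then, for $t\ge0$ and $0\le\eta\in C_c^\infty(\R^N)$,
\begin{equation}\label{kato}
\int e_+(t)\eta\le\int e_+(0)\eta+\int_0^t\!\!\int q_+\Delta\eta+t\int\eta\,d\nu_+.
\end{equation}
\end{lem}

\begin{proof}
For $s<0$ set $e(s)=e(0)$ and $q(s)=0$. Then $\p_se=\Delta q+\one_{\{s>0\}}\nu$ in $\R^{1+N}$. Mollifying in $(s,x)$, we obtain smooth functions with $\p_se_\delta=\Delta q_\delta+\nu_\delta$. Let $B$ be an open ball containing the support of $\eta$, and let $Q=(-1,t+1)\times B$. For $\sigma>0$ put
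$$a:=\Big(\frac{q_\delta^2+\sigma^2}{e_\delta^2+\sigma^2}\Big)^{1/2},\qquad z:=q_\delta-ae_\delta,\qquad I:=\int_Q\frac{z^2}{a}.$$
We have $q_\delta^2/a\le|q_\delta|(|e_\delta|+\sigma)$ and $ae_\delta^2\le|e_\delta|(|q_\delta|+\sigma)$. Therefore
$$z^2/a\le4(e_\delta q_\delta)_-+\sigma(|e_\delta|+|q_\delta|).$$
As $\delta\to0$, $e_\delta\to e$ in $L^1(Q)$ and $q_\delta\to q$ boundedly in measure. Hence $\limsup_{\delta\to0}I\le C\sigma$. By dominated convergence,
$$\lim_{\sigma\to0}\lim_{\delta\to0}\ \sigma\int_Qa=\int_{Q\cap\{e=0\}}|q|=0.$$
So there is a sequence $(\delta,\sigma)\to0$ along which $I\to0$ and $I\int_Qa\to0$.

Let $Y$ solve the uniformly parabolic equation $\p_sY=a\Delta Y+z$ in $Q$, with $Y=0$ on the parabolic boundary. It is smooth in $[-1,t+1)\times B$. Multiplying by $-\Delta Y$ gives $\|\nabla Y(t)\|^2_{L^2(B)}\le I$ and $\int_Qa|\Delta Y|^2\le I$. It follows that
$$\|\p_sY\|_{L^1(Q)}\le2\Big(I\int_Qa\Big)^{1/2}\to0.$$
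Set $\tilde e:=e_\delta-\Delta Y$ and $\tilde q:=q_\delta-\p_sY$. Then $\tilde q=a\tilde e$ and $\p_s\tilde e=\Delta\tilde q+\nu_\delta$. Since $\tilde e$ and $\tilde q$ have the same sign, the inequality $\one_{\{\tilde q>0\}}\Delta\tilde q\le\Delta\tilde q_+$ for smooth functions yields
$$\int\tilde e_+(t)\eta\le\int(e_\delta)_+(-1)\,\eta+\int_{-1}^t\!\int\big(\tilde q_+\Delta\eta+(\nu_\delta)_+\eta\big).$$
Along our sequence, $\tilde q\to q$ in $L^1(Q)$, $e_\delta(-1)\to e(0)$ in $L^1(B)$, and $\tilde e(t)\to e(t)$ in $\mathcal D'(B)$. The left-hand side is lower semicontinuous under the last convergence, and \eqref{kato} follows.
\end{proof}

The lemma applies to the difference of two solutions, starting from any time. For $f$ independent of $x$, the passage from \eqref{kato} to a global estimate without a Lipschitz bound is due to Andreianov and Maliki \cite{am}.

\begin{prop}\label{contrprop}
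Assume (f1) and (f2), and let $u$ be a solution. Let $w$ be either a solution, in which case $\nu:=0$, or a function of $x$ such that $f(x,w)$ is bounded and $\nu:=\Delta f(x,w)$ is a finite measure. Then
$$\|u(t)-w(t)\|_{L^1(\R^N)}\le\|u(0)-w(0)\|_{L^1(\R^N)}+t|\nu|(\R^N).$$
\end{prop}

\begin{proof}
We may assume that the right-hand side, which we call $S$, is finite. Let $e=u-w$ and $q=f(x,u)-f(x,w)$, and let the integer $M$ bound both pressures. Let $H_s$ be the heat kernel, and set
$$V:=\int_0^t|q|,\qquad\Phi(s):=\int VH_s.$$
Apply \eqref{kato} to $\pm e$, with $\eta$ a cutoff of $H_s$, and remove the cutoff. This gives
\begin{equation}\label{gauss}
\int|e(t)|H_s\le(4\pi s)^{-N/2}S+\Phi'(s),
\end{equation}
and $|\Phi'(s)|\le CMt/s$. The same estimates hold at all earlier times. Hence $|B_R|^{-1}\int_0^t\int_{B_R}|e|\to0$ as $R\to\infty$.

By \eqref{gap},
$$|q|\le2\delta+2M\one_{\{\kappa_{M,\delta}<\theta\}}+2M|e|/\theta.$$
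By (f2), the averages of $V$ over $B_R$ therefore tend to $0$. Since $V$ is bounded and $H_s$ is radially decreasing, $\Phi(s)\to0$ as $s\to\infty$. As $\Phi\ge0$, there are $s_n\to\infty$ with $\Phi'(s_n)\le0$. Multiply \eqref{gauss} by $(4\pi s_n)^{N/2}$ and use Fatou's lemma.
\end{proof}

\subsection{Stability and existence}
The following result will give existence, measurable dependence on the medium, and the identification of the homogenized limit.

\begin{prop}\label{stabprop}
Let $f_n$ and $f$ satisfy (f1), and suppose that $g_n^+(\cdot,k)\wto g^+(\cdot,k)$ for all $k$ in a countable dense set $D'$. Let $u_n$ be solutions for the medium $f_n$ in $B_{R_n}$, where $R_n\le\infty$ and $R_n\to\infty$. Assume that $\limsup\|p_n\|_\infty\le M$ and $u_n(0)\wto u_0$. Then there are a subsequence and a solution $u$ of \eqref{deteq}, with $|p|\le M$, such that:
\begin{itemize}
\item[(a)] $u_n(t_n)\wto u(t)$ whenever $t_n\to t$, and $W_n(t)\to W(t)$ in $H^1_{loc}$ for every $t$;
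\item[(b)] $(u_n-g_n^+(k))(p_n-k)\wto(u-g^+(k))(p-k)$ on $[0,\infty)\times\R^N$, for all $k\in D'$.
\end{itemize}
\end{prop}

\begin{proof}
If $k_1<-M$ and $k_2>M$ belong to $D'$, then $g_n^+(k_1)\le u_n(t)\le g_n^+(k_2)$ for large $n$. So the functions $u_n(t)$ are locally equi-integrable, uniformly in $t$. Extract a subsequence such that $p_n$ converges weakly-$*$ to some $p$, and set $W=\int_0^tp$.

If $V$ is bounded and $\Delta V\in L^1_{loc}$, mollification shows that $V\in H^1_{loc}$ and
\begin{equation}\label{cacc}
\int|\nabla V|^2\eta=-\int V\Delta V\,\eta+\frac12\int V^2\Delta\eta\quad\text{for }\eta\in C_c^\infty.
\end{equation}
Thus $W_n(t)$ is bounded in $H^1_{loc}$, locally uniformly in $t$, and $W_n(t)\to W(t)$ in $L^2_{loc}$. If $t_n\to t$, then $u_n(t_n)\to u(t):=u_0+\Delta W(t)$ in $\mathcal D'$, and by equi-integrability also weakly in $L^1_{loc}$. The limit satisfies $g^+(k_1)\le u(t)\le g^+(k_2)$. So $u$ is weakly continuous and $|f(x,u(t))|\le M$.

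Now apply \eqref{cacc} to $V=W_n(t)-W(t)$. This function tends to $0$ boundedly in measure, and its Laplacian is equi-integrable. We obtain $\nabla W_n(t)\to\nabla W(t)$ in $L^2_{loc}$, which proves (a).

For $\zeta\in C_c^\infty((0,\infty)\times\R^N)$, the relations $u=u_0+\Delta W$ and $p=\p_tW$ imply
\begin{multline*}
\iint(u-g^+(k))(p-k)\zeta=\iint\Big[\frac12|\nabla W|^2\p_t\zeta-(p-k)\nabla W\cdot\nabla\zeta\Big]\\
-\iint(u_0-g^+(k))(W-kt)\p_t\zeta.
\end{multline*}
To check this, mollify in $x$, integrate by parts, and remove the mollification. The same identity holds with the index $n$, and its right-hand side passes to the limit by (a). Together with equi-integrability, this proves (b).

We conclude by Minty's argument. By (b), $(u-g^+(k))(p-k)\ge0$ a.e., for all $k\in D'$. So $k<p$ implies $f(x,u)\ge k$, and $k>p$ implies $f(x,u)\le k$. Hence $p=f(x,u)$ a.e.
\end{proof}

\begin{prop}\label{existprop}
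Assume (f1), (f2) and $|f(x,u_0)|\le M$. Then \eqref{deteq} has a unique solution, and $|p|\le M$. If $f$ does not depend on $x$, then $u$ and $p$ belong to $C([0,\infty);L^1_{loc})$.
\end{prop}

\begin{proof}
Uniqueness follows from Proposition \ref{contrprop}. For existence, mollify $g^+$ in $x$ and in $k$ at the scale $1/n$, add $k/n$, and call the result $g_n$. Then $g_n$ is smooth and $\p_kg_n\ge1/n$. Moreover $g_n(\cdot,k)\to g^+(\cdot,k)$ in $L^1_{loc}$ whenever $g^+(\cdot,k)=g^-(\cdot,k)$ a.e., that is, for all but countably many $k$. The mollification of $u_0$ by the same kernel in $x$ can be written as $g_n(x,\varphi_n)$, with $\varphi_n$ smooth and $|\varphi_n|\le M+1/n$.

Let $\zeta_n\in C_c^\infty(B_{n+1};[0,1])$ equal $1$ on $B_n$. By the classical theory \cite[Chapter V]{lsu}, the equation
$$\p_kg_n(x,p_n)\,\p_tp_n=\Delta p_n\quad\text{in }\R^+\times B_{n+1},$$
with zero boundary values and initial datum $\zeta_n\varphi_n$, has a smooth solution with $|p_n|\le M+1/n$. Proposition \ref{stabprop}, applied to $u_n=g_n(x,p_n)$ in $B_n$, provides a solution.

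If $f$ does not depend on $x$, then $u$ is bounded and its translates are solutions. By \eqref{kato}, $u(t,\cdot+y)-u(t,\cdot)\to0$ in $L^1_{loc}$ as $y\to0$, locally uniformly in $t$. So the orbit is relatively compact in $L^1_{loc}$ on bounded time intervals, and weak continuity implies strong continuity.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{proofmain}

Fix $\om\in\Om_0$ and an integer $M$ which bounds the initial pressures. The weak limit satisfies $\gs^-(-M)\le\us_0\le\gs^+(M)$. By Proposition \ref{existprop}, $u^\ep$ and $\us$ exist and are unique, and their pressures lie in $[-M,M]$.

Proposition \ref{stabprop} applies to every sequence $\ep\to0$, with $D'=D$ and limit medium $\fs$. Since the limit is unique, its conclusions hold for the whole family. This proves (i).

Below, $\kappa_\ep(x):=\kappa_{M,\delta}(T(\frac x\ep)\om)$. For rational $\theta$ we have
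\begin{equation}\label{kappaerg}
|B_R\cap\{\kappa_\ep<\theta\}|\to|B_R|\,\mu(\kappa_{M,\delta}<\theta),
\end{equation}
and the right-hand side tends to $0$ with $\theta$.

\begin{lem}\label{presslem}
We have $p^\ep\to\ps$ in $L^1_{loc}([0,\infty)\times\R^N)$.
\end{lem}

\begin{proof}
Let $Q$ be a bounded cylinder and let $0<\sigma\le\delta$. Split $Q$ into finitely many measurable sets $E_i$ on which $|\ps-k_i|\le\sigma$, with $k_i\in\Q\cap[-M,M]$. By Proposition \ref{stabprop}(b),
$$\lim_{\ep\to0}\sum_i\int_{E_i}(u^\ep-g_\ep^+(k_i))(p^\ep-k_i)=\sum_i\int_{E_i}(\us-\gs^+(k_i))(\ps-k_i)\le C\sigma.$$
The integrands on the left are nonnegative. By \eqref{gap}, they are at least $2\delta\theta$ where $|p^\ep-\ps|\ge3\delta$ and $\kappa_\ep\ge\theta$. Hence
$$\limsup_{\ep\to0}|Q\cap\{|p^\ep-\ps|\ge3\delta\}|\le\frac{C\sigma}{\delta\theta}+|Q|\,\mu(\kappa_{M,\delta}<\theta).$$
Let $\sigma\to0$ and then $\theta\to0$.
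\end{proof}

\begin{lem}\label{timelem}
Let $\ep\to0$ along a sequence and let $t_\ep\to t$. Assume either that $t>0$, or that $t=0$ and $p^\ep(0)\to\ps(0)$ in $L^1_{loc}$. Then $p^\ep(t_\ep)\to\ps(t)$ in $L^1_{loc}$.
\end{lem}

\begin{proof}
It suffices to prove this along a subsequence. By Lemma \ref{presslem}, we may then assume that $p^\ep(s)\to\ps(s)$ in $L^1_{loc}$ for a.e.\ $s$. Take such an $s<t$, or $s=0$ if $t=0$. Let $k\in\Q\cap[-M,M]$. The function $g_\ep^+(k)$ is a stationary solution, so \eqref{kato} gives
$$\int(u^\ep(t_\ep)-g_\ep^+(k))_+\eta\le\int(u^\ep(s)-g_\ep^+(k))_+\eta+2M(t_\ep-s)\|\Delta\eta\|_{L^1}.$$
Let $\ep\to0$, using (i) and Lemma \ref{staticlem}(c). If $t>0$, let then $s\uparrow t$, using the continuity of $\us$. We obtain
$$\limsup\int(u^\ep(t_\ep)-g_\ep^+(k))_+\eta\le\int(\us(t)-\gs^+(k))_+\eta.$$
By equi-integrability, this remains true when $\eta$ is the indicator function of $E:=B_R\cap\{\ps(t)\le k\}$. The right-hand side is then zero.

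By \eqref{gap} and \eqref{kappaerg}, $(p^\ep(t_\ep)-k)_+\to0$ in measure on $E$. Since $k$ is arbitrary, $(p^\ep(t_\ep)-\ps(t))_+\to0$ in measure on $B_R$. The negative part is treated symmetrically, with $g^-_\ep(k)$.
\end{proof}

Statement (ii) follows from Lemma \ref{timelem} and the continuity of $\ps$. Statement (iii) follows from (ii) and Lemma \ref{staticlem}(b).

Suppose now that $J=\emptyset$, and let $t_\ep\to t$ be as in Lemma \ref{timelem}. The pressures of $u^\ep(t_\ep)$ and of $U^\ep(t_\ep)$ both converge to $\ps(t)$. By Lemma \ref{staticlem}(b), the distance of each of these functions from $[g_\ep^-(\ps(t)),g_\ep^+(\ps(t))]$ tends to $0$ in $L^1_{loc}$. The length of this interval is nonnegative, and it tends weakly to $0$ by Lemma \ref{staticlem}(a). So it tends to $0$ in $L^1_{loc}$, which proves (iv).

If $p^\ep(0)\to\ps(0)$, these arguments cover $\tau=0$. Conversely, (ii) at $t=0$ is this very condition, and (iv) at $t=0$ implies it by \eqref{gap} and \eqref{kappaerg}. \qed

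\section{Proof of Theorem \ref{ratethm}}\label{proofrate}

Fix $M$ as in (H4), and let $K,L$ be the corresponding constants in (H3). Let $\mathcal C$ be the class of deterministic pairs $(f,u_0)$ such that $|f(x,u_0)|\le M$ and $f$ satisfies (f1) and the bounds of (H3), with $x$ in place of $\om$ and with the same constants at every level. Such media satisfy (f2).

The Lipschitz bound in (H3) is equivalent to
$$g^-(\om,l)-g^+(\om,k)\ge(l-k)/L\quad\text{for }-M\le k<l\le M,$$
and so it is inherited by $\fs$. Therefore $\mathcal C$ contains $(f_\ep,u_0^\ep)$, $(\fs,\us_0)$, and every pair equal to the first outside a ball and to the second inside it.

For a pair in $\mathcal C$ we have $|W|\le Mt$ and $|\Delta W|\le2K$. Hence $W$ is Lipschitz on $[0,t_*]\times\R^N$, uniformly over $\mathcal C$.

\begin{lem}\label{senslem}
Let $0<R\le1$, and suppose that two pairs in $\mathcal C$ coincide outside a ball of radius $R$. Then the corresponding functions $W_1,W_2$ satisfy
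$$|W_1-W_2|\le C\gamma(R)\quad\text{in }[0,t_*]\times\R^N.$$
\end{lem}

\begin{proof}
We may assume that the ball is $B_R$. Since $|W_i|\le Mt_*$, we may also assume that $R$ is so small that $\int_{B_R}G\le1/2$. Let $Z=W_1-W_2$. Then $|\Delta Z|\le4K$ and $|\p_tZ|\le2M$. Outside $B_R$ we have $\Delta Z=u_1-u_2$ and $\p_tZ=f(x,u_1)-f(x,u_2)$, so
$$\p_tZ\le L(\Delta Z)_+\quad\text{outside }B_R.$$
Let $\psi:=10K\,G*\one_{B_R}$. Then
$$\Delta\psi=\psi-10K\one_{B_R},\qquad0\le\psi\le\psi_*:=10K\int_{B_R}G\le5K.$$
With $\langle x\rangle=(1+|x|^2)^{1/2}$ and $0<\lam\le K/(2N)$, set
$$Y:=Z-\psi-L\psi_*t-\lam\big(\langle x\rangle+(NL+1)t\big).$$
In $B_R$ we have $\Delta Y\ge-4K+5K-N\lam\ge K/2$ and $\p_tY\le2M$. Outside $B_R$ we have $\Delta Z\le\Delta Y+\psi_*+N\lam$, and thus $\p_tY\le L(\Delta Y)_+-\lam$.

Consequently $\p_tY\le a\Delta Y$ a.e., where
$$a:=\begin{cases}4M/K&\text{in }B_R,\\ L&\text{outside }B_R,\text{ where }\Delta Y\ge0,\\ \lam/\|\Delta Y\|_\infty&\text{elsewhere.}\end{cases}$$
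By the Calder\'on--Zygmund estimates, $D^2Y\in L^{N+1}_{loc}$. Also $Y\le0$ at $t=0$, and for large $|x|$ when $t\le t_*$. The Krylov--Tso maximum principle gives $Y\le0$. Letting $\lam\to0$, we find $Z\le(1+Lt_*)\psi_*$. We conclude by \eqref{bessel} and by exchanging the two pairs.
\end{proof}

\begin{lem}\label{measlem}
For fixed $(t,x)$, the value $W(t,x)$ is a Borel function of countably many integrals $\iint g^+\chi\,dx\,dk$ and $\int u_0\chi\,dx$, where the $\chi$ are test functions independent of the pair in $\mathcal C$.
\end{lem}

\begin{proof}
The functions $g^+$ and $u_0$ are locally bounded, uniformly over $\mathcal C$. So countably many test functions suffice to describe their convergence in the sense of distributions. By monotonicity in $k$, this convergence implies $g_n^+(\cdot,k)\wto g^+(\cdot,k)$ whenever $g^+(\cdot,k)=g^-(\cdot,k)$ a.e. Proposition \ref{stabprop}, uniqueness and the uniform Lipschitz bound then give $W_n(t,x)\to W(t,x)$. Thus $W(t,x)$ is a continuous function of these integrals.
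\end{proof}

In particular, $W^\ep$ is jointly measurable in $(t,x,\om)$, and so are $p^\ep$ and $u^\ep$. The next lemma is the main step.

\begin{lem}\label{covlem}
Let $F\in L^1(\Om)$ be $\G$-measurable with $\E F=0$. Then, for all $x\in\R^N$ and $t\le t_*$,
$$\Big|\int_\Om F\left(T\left(\tfrac x\ep\right)\om\right)W^\ep(t,x,\om)\,d\mu\Big|\le C\rho(\ep)\,\E|F|.$$
\end{lem}

\begin{proof}
Replace $\om$ by $T(-\frac x\ep)\om$, which does not change the integral. The first factor becomes $F(\om)$. The medium and the datum at the point $x+\ep y$ now depend only on $T(y)\om$.

Let $j_*$ be the largest integer with $2^{j_*}\ep\le1$. For $0\le j\le j_*$, replace the medium and the datum by $(\fs,\us_0)$ in the ball $x+B_{2^j\ep}$, and let $X_j(\om)$ be the resulting value of $W(t,x)$.

We claim that $X_j$ is $\G_{2^j}$-measurable. Up to constants, the integrals of Lemma \ref{measlem} have the form
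$$\int_{|y|\ge2^j}H(y,T(y)\om)\,dy,$$
where $H$ is bounded, compactly supported in $y$, and $\G$-measurable in its second argument. By Fubini's theorem, such an integral is orthogonal to the orthogonal complement of $L^2(\Om,\G_{2^j})$ in $L^2(\Om)$. So it is $\G_{2^j}$-measurable, and the claim follows.

Now write
$$W^\ep(t,x)=(W^\ep(t,x)-X_0)+\sum_{j=0}^{j_*-1}(X_j-X_{j+1})+X_{j_*}.$$
By Lemma \ref{senslem}, the first term is bounded by $C\gamma(\ep)$. The $j$-th term of the sum is $\G_{2^j}$-measurable and bounded by $C\gamma(2^{j+1}\ep)\le4C\gamma(2^j\ep)$. The last term is $\G_{2^{j_*}}$-measurable and bounded by $Mt_*\le C\gamma(2^{j_*}\ep)$. Multiply by $F$ and apply \eqref{ibragimov} to every term except the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratethm}]
Set $Z:=W^\ep-\Ws$ and $q:=\p_tZ=p^\ep-\ps$. Then
\begin{equation}\label{Zeq}
\Delta Z=(u^\ep-U^\ep)+r,\qquad r:=(U^\ep-\us)-(u_0^\ep-\us_0).
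\end{equation}
Since $f_\ep(U^\ep)=\ps$, the quantity $d:=(u^\ep-U^\ep)q$ satisfies
\begin{equation}\label{diss}
q^2\le Ld.
\end{equation}

\emph{Step 1: the energy inequality.} Let $\eta=e^{-\lam\langle x\rangle}$ with $0<\lam\le1$, so that $|\nabla\eta|\le\lam\eta$. The functions $Z$, $\nabla Z$, $\Delta Z$ and $q$ are bounded for $t\le t_*$. Mollification in $x$ therefore justifies the identity
$$\frac12\int|\nabla Z(t)|^2\eta=-\int_0^t\!\!\int q\,\Delta Z\,\eta-\int_0^t\!\!\int q\,\nabla Z\cdot\nabla\eta.$$
By \eqref{diss}, $|q\nabla Z\cdot\nabla\eta|\le\frac12d\,\eta+\frac L2|\nabla Z|^2\eta$. Using \eqref{Zeq}, we get
\begin{equation}\label{energy}
\int|\nabla Z(t)|^2\eta+\int_0^t\!\!\int d\,\eta\le L\int_0^t\!\!\int|\nabla Z|^2\eta-2\int_0^t\!\!\int rq\,\eta.
\end{equation}

\emph{Step 2: the residual.} For fixed $(s,x)$, the random variable $r(s,x)$ has the form $F(T(\frac x\ep)\om)$, with $F$ centered and $\G$-measurable. By \eqref{theta},
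\begin{equation}\label{rinc}
\E|r(s,x)-r(s',x)|\le2|\us(s,x)-\us(s',x)|.
\end{equation}
Proposition \ref{contrprop} gives $\|\us(s)-v_*\|_{L^1}\le\|\us_0-v_*\|_{L^1}\le A$. Using \eqref{theta} again, we get $\E\|r(s)\|_{L^1(\R^N)}\le4A$.

For $h>0$ let $r_h(s):=\frac1h\int_0^hr(s+\sigma)\,d\sigma$. By \eqref{rinc} and the bound $|q|\le2M$,
$$\E\int_0^t\!\!\int|r-r_h||q|\le4M\Lambda(h).$$
Since $Z(0)=0$, an integration by parts in time gives
$$\int_0^tr_hq\,ds=r_h(t)Z(t)-\int_0^t\frac{r(s+h)-r(s)}{h}\,Z(s)\,ds.$$
The function $\Ws$ is deterministic, so it does not contribute to the expectation of the right-hand side. Apply Lemma \ref{covlem} at each $x$, and then integrate in $x$. This yields
$$\Big|\E\int_0^t\!\!\int r_hq\,\eta\Big|\le C\rho(\ep)\Big(4A+\frac{2\Lambda(h)}h\Big).$$
With the choice $h=\rho(\ep)$, the expectation of the last term in \eqref{energy} is at most $C(A\rho(\ep)+\Lambda(\rho(\ep)))$. Take expectations in \eqref{energy}, apply Gronwall's lemma, and let $\lam\to0$. This proves \eqref{rate}.

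\emph{Step 3: bounds on $\Lambda$.} By Proposition \ref{contrprop},
$$\|\us(t+\sigma)-\us(t)\|_{L^1}\le\|\us(\sigma)-\us_0\|_{L^1}.$$
As $\sigma\to0$, the function $\us(\sigma)-v_*$ converges to $\us_0-v_*$ in $L^1_{loc}$, and its $L^1$ norm does not exceed that of the limit. So it converges in $L^1(\R^N)$, and $\Lambda(h)\to0$. Statement (a) follows from Proposition \ref{contrprop} with $w=\us_0$.

For (b) we use the scaling argument of B\'enilan and Crandall \cite{bc}. For $\ell>1$, the function $\ell^{1/(m-1)}\us(\ell t)$ is a solution. Hence
$$\|\ell^{1/(m-1)}\us(\ell t)-\us(t)\|_{L^1}\le(\ell^{1/(m-1)}-1)A.$$
Taking $\ell=1+\sigma/t$, we find $\|\us(t+\sigma)-\us(t)\|_{L^1}\le C(m)A\min(1,\sigma/t)$. It remains to integrate in $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ratecor}]
The bound for the pressure follows from \eqref{rate} and \eqref{diss}. Next, $u^\ep-\us=\Delta Z+w$ with $w:=u_0^\ep-\us_0$, and $\|\Delta Z\|_{H^{-1}(B_R)}\le\|\nabla Z\|_{L^2}$. By \eqref{ibragimov},
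$$\E\|w\|_{H^{-1}(B_R)}^2\le\iint_{B_R\times B_R}G(x-y)\,\E[w(x)w(y)]\,dx\,dy\le C\int G(z)\,\phi(|z|/\ep)\,dz.$$
A decomposition into dyadic shells and \eqref{bessel} show that the last integral is at most $C\rho(\ep)$. This proves \eqref{rate2}.

For $\delta>0$, distinguishing the cases $|q|>\delta$ and $|q|\le\delta$ gives
$$|u^\ep-U^\ep|\le\frac d\delta+g_\ep^+(\ps+\delta)-g_\ep^-(\ps-\delta).$$
Since $\ps$ is deterministic, the last difference has expectation $\gs^+(\ps+\delta)-\gs^-(\ps-\delta)$. This is at most $C\delta^\alpha$ for $\delta$ in a bounded range. As $\mathcal R$ is bounded, we may choose $\delta=\mathcal R^{1/(1+\alpha)}$, and \eqref{rate3} follows.
\end{proof}

\section{Proof of Theorem \ref{sharpthm}}\label{proofsharp}

Let $\xi(T(y)\om)$ be the random checkerboard which takes the values $1/2$ and $3/2$, independently and with equal probability, on the cubes of a uniformly shifted unit lattice. This field is stationary and ergodic. With $\G=\sigma(\xi)$ we have $\phi(r)=0$ for $r>\sqrt N$. Its covariance function is $\frac14\prod_i(1-|y_i|)_+$. We write $\xi_\ep(x)=\xi(T(\frac x\ep)\om)$.

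For $\lam\ge1$ let $\|w\|_\lam^2:=\langle w,(\lam^2-\Delta)^{-1}w\rangle$. This norm satisfies $\|w\|_\lam\le\lam^{-1}\|w\|_{L^2}$ and $\|w\|_\lam\le\|w\|_{H^{-1}(\R^N)}$.

\begin{lem}\label{lowerlem}
Let $\psi\ge0$ be deterministic, bounded and compactly supported, with $\psi\ge c_0>0$ on a ball of radius $R_0$. There is $c=c(N,c_0,R_0)>0$ such that
$$\E\|\psi(\xi_\ep-1)\|_\lam^2\ge c\lam^{-1}\gamma(\ep)\quad\text{for }\ep\le\min(\lam^{-2},R_0).$$
\end{lem}

\begin{proof}
The kernel of $(\lam^2-\Delta)^{-1}$ is $\lam^{N-2}G(\lam z)$. The covariance of $\xi_\ep$ is nonnegative, and it is at least $2^{-N-2}$ for $|z|\le\ep/2$. By \eqref{bessel}, the left-hand side is therefore at least
$$c\int_{|z|\le\ep/2}\lam^{N-2}G(\lam z)\,dz\ge c'\lam^{-2}\gamma(\lam\ep).$$
For $\ep\le\lam^{-2}$ we have $\gamma(\lam\ep)\ge\frac12\lam\gamma(\ep)$ in every dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharpthm}]
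(i) Take $f(\om,u)=\xi(\om)^{-m}|u|^{m-1}u$. Then $\fs(v)=|v|^{m-1}v$ and $\Theta(\om,v)=\xi(\om)v$. Let $\us$ be the Barenblatt solution \cite{va}
$$\us(t,x)=(1+t)^{-\beta}\big(1-b|x|^2(1+t)^{-2\beta/N}\big)_+^{1/(m-1)},$$
where $\beta=N/(N(m-1)+2)$ and $b=\beta(m-1)/(2mN)$. Let $u_0(x,\om)=\xi(\om)\us(0,x)$. These data are well-prepared, and $\Delta\us_0^m\in L^1(\R^N)$. So Corollary \ref{ratecor} applies with $\mathcal R\le C\gamma(\ep)$.

Let $I=[t_*/2,t_*]$. There are a ball $B\subset B_1$ centered at $0$ and $c_0>0$ such that $\us\ge c_0$ and $\us_0-\us\ge c_0$ on $I\times B$. On this set $\ps$ is bounded away from $0$, and so $|u^\ep-U^\ep|\le C|p^\ep-\ps|$. Fix $0\le\zeta\in C_c^\infty(B)$, equal to $1$ near the origin. By \eqref{rate2},
$$\int_I\E\|\zeta(u^\ep-U^\ep)\|_\lam^2\,dt\le C\lam^{-2}\gamma(\ep).$$
In the present case \eqref{Zeq} reads
$$(\us_0-\us)(\xi_\ep-1)=(u^\ep-U^\ep)-\Delta Z.$$
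Moreover $\|\zeta\Delta Z\|_\lam\le C\|\nabla Z\|_{L^2}$. Lemma \ref{lowerlem} with $\psi=\zeta(\us_0-\us(t))$ gives, for small $\ep$,
$$c\lam^{-1}\gamma(\ep)\le C\lam^{-2}\gamma(\ep)+C\int_I\E\|\nabla Z\|_{L^2}^2\,dt,$$
with $c$ and $C$ independent of $\lam$. Fixing $\lam$ large, we obtain the first bound. The second follows in the same way from the identity
$$\us\,(\xi_\ep-1)=(u^\ep-\us)-(u^\ep-U^\ep)$$
and the inequality $\|\zeta w\|_\lam\le C\|w\|_{H^{-1}(B_1)}$.

(ii) Take $f(\om,u)=u$ and $u_0(x,\om)=\zeta(x)(\xi(\om)-1)$. Then $\ps=0$, and $p^\ep$ solves the heat equation. By Plancherel's theorem,
$$\|p^\ep\|_{L^2((0,t_*)\times\R^N)}^2=\int\frac{1-e^{-2t_*|k|^2}}{2|k|^2}\,|\widehat{u_0^\ep}(k)|^2\,dk\ge c\|u_0^\ep\|^2_{H^{-1}(\R^N)}.$$
We conclude by Lemma \ref{lowerlem} with $\lam=1$.
\end{proof}

\end{document}
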